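\documentclass[reqno]{amsart}

\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\area}{area}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[The layer number of grids via farthest points]
  {The layer number of integer grids via farthest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peeling a finite point set means discarding the vertices of its convex hull,
again and again, until nothing is left.  Yan recently proved that the grid
$\{1,\ldots,n\}^d$ is peeled in $\Theta(n^{2d/(d+1)})$ steps, using Minkowski
sums and theorems of B\'ar\'any--Larman and Andrews on lattice polytopes.  We
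give a short proof from first principles that uses none of these.  For the
upper bound, we follow the squared distance from each grid point to the
farthest surviving point.  The parallelogram law and a direct count show that
every step lowers at least half of these quantities by
$\Omega(n^{2/(d+1)})$.  Hence every subset of the grid has at most
$100\,d\,n^{2d/(d+1)}$ layers.  For the lower bound, we label the vertices of a
layer by distinct integer vectors whose total length is controlled by surface
area.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $X\subset\R^d$, discard the vertices of its convex hull, and
repeat with the points that survive.  The \emph{layer number} $\tau(X)$ counts
the rounds until no point is left.  This note concerns the grid
\[
  [n]^d=\{1,\ldots,n\}^d.
\]

Har-Peled and Lidick\'y \cite{HarPeledLidicky} showed that $\tau([n]^2)$ has
order $n^{4/3}$.  Guided by this and by Dalal's result on random point sets
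\cite{Dalal}, Ambrus, Hsu, Peng, and Yan \cite{AmbrusHsuPengYan} conjectured
the order $n^{2d/(d+1)}$ in every dimension.  They derived the lower bound from
Andrews' theorem on the number of vertices of a lattice polytope
\cite{Andrews}.  The upper bound $O(n^2)$ follows from work of Ambrus, Nielsen,
and Wilson \cite{AmbrusNielsenWilson}, and Dillon and Varadarajan
\cite{DillonVaradarajan} found a very short proof of it.  The conjecture was
settled by Yan \cite{Yan}.  That proof tracks the volume of the Minkowski sum
of the current hull with the integer hull of a ball, and its arithmetic input
is the theorem of B\'ar\'any and Larman \cite{BaranyLarman} that this integer
hull has many vertices.

We reprove Yan's theorem, for all $n$ and with explicit constants, without
appealing to the theorem of B\'ar\'any and Larman or to that of Andrews.

\begin{theorem}\label{thm:main}
For all integers $d\ge1$ and $n\ge1$,
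\[
  \frac{n^{2d/(d+1)}}{2\,(3^d+2d\cdot d!)}
  \le \tau([n]^d)
  \le 100\,d\,n^{2d/(d+1)}.
\]
In particular, $\tau([n]^d)=\Theta(n^{2d/(d+1)})$ for each fixed $d$.
\end{theorem}

As in \cite{Yan}, the upper bound holds for all subsets of the grid.  Its
linear dependence on $d$ is the best possible for a bound valid for all $n$,
because $\tau([3]^d)\ge d+1$ \cite[Theorem~2]{DillonVaradarajan}.

Our starting point is the argument of Dillon and Varadarajan.  They observe
that the squared distance from the centre of the grid to the farthest
surviving point is $O(n^2)$ and drops by at least $1$ in each step.  We let the
centre $y$ range over the whole grid.  Let $z$ be the vector from $y$ to a
farthest point surviving a given step.  In that step the squared distance has
dropped by more than $L^2$, unless $z$ is almost orthogonal to an integer
vector of length at most $L$.  Only $O(n^{d-1}L^{d+1})$ vectors $z$ are
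exceptional in this way.  The key point is that \emph{different centres give
different vectors $z$}, whatever the shape of the surviving set.  So if $L$ is
a small multiple of $n^{1/(d+1)}$, half of the centres see a drop of $L^2$ in
every step, and there are only $O(n^2/L^2)$ steps.

Summing the decrements of one potential for the whole hull is also the plan of
\cite{Yan}, and our injectivity statement takes the place of the vertex count
for Minkowski sums there.  It is an instance of the familiar monotonicity of
farthest-point maps.  Vectors orthogonal to a short integer vector are
discarded in \cite[Lemma~4]{AmbrusHsuPengYan}.  Essentially our notion of an
exceptional vector occurs in Elkin's construction of progression-free sets
\cite{Elkin}, where it serves to find points in convex position in a thin
spherical shell.

For the lower bound we follow \cite{AmbrusHsuPengYan} in bounding the size of
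each layer, but we prove the required case of Andrews' theorem directly.
Comparing the lengths of integer facet normals with surface area is an idea
from the proofs of Andrews \cite{Andrews} and of Konyagin and Sevast'yanov
\cite{KonyaginSevastyanov}.  The latter proof, explained by Dillon
\cite{Dillon}, passes from facets to vertices by induction on the dimension.
We instead add up the area-weighted normals around each vertex, which takes
one paragraph.  We do not know of an earlier use of these sums for this
purpose.

\section{Preliminaries and notation}\label{sec:preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the standard inner product,
$\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm,
and $\area$ for $(d-1)$-dimensional measure.  For a finite set $Y$, the set of
vertices of $\conv(Y)$ is $\ext(Y)$.  Peeling $X$ produces the sets
\[
  X_0=X,\qquad X_i=X_{i-1}\setminus\ext(X_{i-1})\quad(i\ge1),
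\]
and $\tau(X)=\min\{i:X_i=\varnothing\}$.  Until the proof of
Theorem~\ref{thm:main} at the end of the paper, $d\ge2$ and $n\ge1$ are fixed.

The upper bound needs one fact about convexity: if a linear function has a
unique maximizer on $Y$, then that point lies in $\ext(Y)$.  The lower bound
also uses the textbook facts that a polytope can be triangulated without new
vertices, that a vertex is the intersection of the facets containing it, and
that the surface area of convex bodies is monotone under inclusion.

\section{Farthest points and exceptional vectors}\label{sec:lemmas}

\begin{lemma}[Different centres give different vectors]\label{lem:injective}
Let $Y\subset\R^d$ be finite, and let $x,x'$ be points of $Y$ farthest from
$y,y'\in\R^d$, respectively.  If $x-y=x'-y'$, then $y=y'$.
\end{lemma}

\begin{proof}
Put $z=x-y=x'-y'$ and $w=y'-y$.  Then $z+w=x'-y$ and $z-w=x-y'$.  By the
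choice of $x$ and $x'$, neither of these vectors is longer than $z$.  Therefore
\[
  2\|z\|^2+2\|w\|^2=\|z+w\|^2+\|z-w\|^2\le2\|z\|^2,
\]
and $w=0$.
\end{proof}

Set $L=\frac17n^{1/(d+1)}$.  Call $z\in\Z^d$ \emph{exceptional} if some nonzero
$v\in\Z^d$ satisfies
\begin{equation}\label{eq:exceptional}
  \|v\|^2+2\,|\langle v,z\rangle|\le L^2.
\end{equation}

\begin{lemma}[Few vectors are exceptional]\label{lem:count}
At most $n^d/2$ vectors $z\in\Z^d$ with $\|z\|_\infty<n$ are exceptional.
\end{lemma}

\begin{proof}
In \eqref{eq:exceptional}, the integer $k=\|v\|_\infty$ satisfies
$1\le k\le L$.  For each $k$ there are at most $2d(3k)^{d-1}$ vectors $v$.  Fix
one of them, and an index $j$ with $|v_j|=k$.  The coordinates of $z$ other
than $z_j$ can be chosen in at most $(2n)^{d-1}$ ways.  Then
\eqref{eq:exceptional} confines $z_j$ to an interval of length $L^2/k\ge1$,
which contains at most $2L^2/k$ integers.  As $d\ge2$, the total is at most
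\[
  \sum_{1\le k\le L}2d(3k)^{d-1}(2n)^{d-1}\,\frac{2L^2}{k}
  \le 4d\,(6n)^{d-1}L^{d+1}
  =\frac{4d}{49\,(7/6)^{d-1}}\,n^d.
\]
By Bernoulli's inequality, $49(7/6)^{d-1}\ge49(d+5)/6\ge8d$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every nonempty $X\subset[n]^d$ has $\tau(X)\le100\,d\,n^{2d/(d+1)}$.
\end{theorem}

\begin{proof}
Let $\tau=\tau(X)$.  For $0\le i<\tau$ and $y\in[n]^d$, put
\[
  F_i(y)=\max_{x\in X_i}\|x-y\|^2,
  \qquad
  \Phi_i=\sum_{y\in[n]^d}F_i(y).
\]
Each $F_i(y)$ is nonincreasing in $i$, and $0\le\Phi_i\le dn^{d+2}$.

Fix $i$ with $1\le i<\tau$.  For each $y\in[n]^d$, choose any point $x\in X_i$
farthest from $y$, and let $z=x-y$.  By Lemma~\ref{lem:injective}, these $n^d$
integer vectors $z$ are distinct, and they satisfy $\|z\|_\infty<n$.  By
Lemma~\ref{lem:count}, at least $n^d/2$ of them are not exceptional.

Consider a centre $y$ whose vector $z=x-y$ is not exceptional.  The point $x$
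survived step $i$, so it is not the unique maximizer of
$\langle\cdot,z\rangle$ on $X_{i-1}$.  Thus $x+v\in X_{i-1}$ for some nonzero
$v\in\Z^d$ with $\langle v,z\rangle\ge0$, and
\[
  F_{i-1}(y)\ge\|z+v\|^2
  =F_i(y)+\|v\|^2+2\,|\langle v,z\rangle|
  >F_i(y)+L^2.
\]
It follows that $\Phi_{i-1}-\Phi_i\ge L^2n^d/2$.  Adding these $\tau-1$
inequalities gives $(\tau-1)L^2n^d/2\le dn^{d+2}$, that is,
\[
  \tau\le1+\frac{2dn^2}{L^2}=1+98\,d\,n^{2d/(d+1)}
  \le100\,d\,n^{2d/(d+1)}.
  \qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

Put $A_d=3^d+2d\cdot d!$ and $\beta=d(d-1)/(d+1)$.  Apart from the value of the
constant, the next lemma is a special case of Andrews' theorem \cite{Andrews}.

\begin{lemma}[Size of a layer]\label{lem:vertices}
A $d$-dimensional polytope $P$ with vertices in $[n]^d$ has at most
$A_dn^\beta$ vertices.
\end{lemma}

\begin{proof}
Triangulate each facet of $P$ without new vertices.  For each resulting
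$(d-1)$-simplex $\sigma$, let $a_\sigma$ be the outer normal of its facet,
scaled to have length $(d-1)!\area(\sigma)$.  Up to sign, $a_\sigma$ is the
cross product of the $d-1$ edge vectors at a vertex of $\sigma$, so
$a_\sigma\in\Z^d$.  Label each vertex $x$ of $P$ with the integer vector
\[
  u_x=\sum_{\sigma\ni x}a_\sigma.
\]
This is a combination, with positive coefficients, of the outer normals of all
the facets through $x$.  A point of $P$ maximizing $\langle u_x,\cdot\rangle$
must therefore lie on all these facets, so it equals $x$.  Hence the labels are
distinct.  Each $\sigma$ contains exactly $d$ vertices of $P$, and
$P\subset[1,n]^d$, so
\[
  \sum_x\|u_x\|\le d\sum_\sigma\|a_\sigma\|
  =d!\area(\partial P)\le2d\cdot d!\,n^{d-1}.
\]
Let $M=n^{(d-1)/(d+1)}\ge1$.  At most $(3M)^d=3^dn^\beta$ labels have length at
most $M$, and at most $2d\cdot d!\,n^{d-1}/M=2d\cdot d!\,n^\beta$ labels are
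longer.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $\tau([n]^d)\ge n^{2d/(d+1)}/(2A_d)$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$ and $X_0=[n]^d$.  Let
$k\le\tau([n]^d)$ be the first index for which $X_k$, possibly empty, lies in a
hyperplane.  On a hyperplane one coordinate is determined by the others, so
$|X_k|\le n^{d-1}\le n^d/2$.  The first $k$ steps thus discard at least $n^d/2$
points, and by Lemma~\ref{lem:vertices} each of them discards at most
$A_dn^\beta$.  Hence $k\ge n^{d-\beta}/(2A_d)$, and $d-\beta=2d/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} cover all $d\ge2$.  When $d=1$,
the layer number is $\lceil n/2\rceil$, which lies between $n/10$ and $100n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmbrusHsuPengYan}
G.~Ambrus, A.~Hsu, B.~Peng, and S.~Yan.
The layer number of grids.
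\arxiv{2009.13130}, 2020.

\bibitem{AmbrusNielsenWilson}
G.~Ambrus, P.~Nielsen, and C.~Wilson.
New estimates for convex layer numbers.
\emph{Discrete Math.}, 344(7):112424, 2021.

\bibitem{Andrews}
G.~E. Andrews.
A lower bound for the volume of strictly convex bodies with many boundary
lattice points.
\emph{Trans. Amer. Math. Soc.}, 106(2):270--279, 1963.

\bibitem{BaranyLarman}
I.~B\'ar\'any and D.~G. Larman.
The convex hull of the integer points in a large ball.
\emph{Math. Ann.}, 312(1):167--181, 1998.

\bibitem{Dalal}
K.~Dalal.
Counting the onion.
\emph{Random Structures \& Algorithms}, 24(2):155--165, 2004.

\bibitem{Dillon}
T.~Dillon.
Small lattice polytopes have few vertices.
\arxiv{2606.30856}, 2026.

\bibitem{DillonVaradarajan}
T.~Dillon and N.~Varadarajan.
Explicit bounds for the layer number of the grid.
\arxiv{2302.04244}, 2023.

\bibitem{Elkin}
M.~Elkin.
An improved construction of progression-free sets.
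\emph{Israel J. Math.}, 184:93--128, 2011.
\arxiv{0801.4310}.

\bibitem{HarPeledLidicky}
S.~Har-Peled and B.~Lidick\'y.
Peeling the grid.
\emph{SIAM J. Discrete Math.}, 27(2):650--655, 2013.

\bibitem{KonyaginSevastyanov}
S.~V. Konyagin and K.~A. Sevast'yanov.
A bound, in terms of its volume, for the number of vertices of a convex
polyhedron when the vertices have integer coordinates.
\emph{Funct. Anal. Appl.}, 18:11--13, 1984.

\bibitem{Yan}
S.~Yan.
Sharp bounds for the layer number of integer grids.
\arxiv{2607.24383}, 2026.

\end{thebibliography}
\end{document}
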